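\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Explicit subsolutions for Muskat]{Explicit subsolutions for the Muskat problem with variable mixing speed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Noisette and Sz\'ekelyhidi on mixing solutions for the unstable Muskat problem with variable mixing speed. The subsolution is explicit and continuous in the mixing zone. The proof needs neither Schauder estimates nor an auxiliary evolution equation.
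\end{abstract}

\maketitle

\section{Introduction}

Two incompressible fluids of equal viscosity, driven by gravity through a porous medium, are described in dimensionless variables by
\begin{equation}\label{e:IPM}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\qquad u+\nabla p=-(0,\rho),
\end{equation}
where $\rho$ is the density, $u$ the velocity and $p$ the pressure \cite{Mus,ST}. We consider the unstable configuration, with the heavier fluid initially above a graph:
\begin{equation}\label{e:init}
\rho(x,0)=\rho_0(x)=\sgn\bigl(x_2-z_0(x_1)\bigr).
\end{equation}
As long as the interface remains a graph $x_2=z(x_1,t)$, it obeys the Muskat equation, which can be put in the form (see \cite[Section 2]{CCGS})
\begin{equation}\label{e:muskat}
\partial_tz(s,t)=-\frac1\pi\,PV\!\int_\R\partial_s\arctan\frac{z(s,t)-z(s-\xi,t)}{\xi}\,d\xi .
\end{equation}
Throughout, $PV\!\int_\R=\lim_{R\to\infty}\int_{-R}^R$. Equation \eqref{e:muskat} is ill-posed in Sobolev spaces \cite{CG}, and one looks instead for weak solutions of \eqref{e:IPM} in which the interface opens into a zone where the fluids mix.

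\subsection*{Mixing solutions and admissible subsolutions}

Such solutions are obtained from the relaxation of \eqref{e:IPM} computed by Sz\'ekelyhidi \cite{Sz}. We use the formulation of \cite{FS,NS}.

\begin{definition}\label{d:sub}
A triple $(\rho,u,m)\in L^\infty(\R^2\times[0,T))$ is an \emph{admissible subsolution} if there are open sets $\Omega^\pm,\Omega_{mix}$ with $\overline{\Omega^+}\cup\overline{\Omega^-}\cup\Omega_{mix}=\R^2\times[0,T)$ for which the following holds.
\begin{enumerate}
\item[(i)] In the sense of distributions, $\partial_t\rho+\dv m=0$, $\rho|_{t=0}=\rho_0$ and
\begin{equation}\label{e:divcurl}
\dv u=0,\qquad\curl u=-\partial_{x_1}\rho .
\end{equation}
\item[(ii)] Almost everywhere,
\begin{equation}\label{e:hull}
\bigl|m-\rho u+\tfrac12(0,1-\rho^2)\bigr|\le\tfrac12(1-\rho^2).
\end{equation}
\item[(iii)] $|\rho|=1$ in $\Omega^+\cup\Omega^-$.
\item[(iv)] In $\Omega_{mix}$ the triple is continuous and \eqref{e:hull} is strict.
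\end{enumerate}
\end{definition}

The passage from subsolutions to solutions is the following h-principle, see \cite{Sz} and \cite[Section 3]{CCF}. As in \cite{NS}, it is used only for the last sentence of the main theorem. It is the only result that we quote without proof.

\begin{theorem}\label{t:h}
Given an admissible subsolution with $\Omega_{mix}\neq\emptyset$, there are infinitely many bounded weak solutions $(\rho,u)$ of \eqref{e:IPM}--\eqref{e:init} with $|\rho|=1$ a.e.\ which agree with the subsolution outside $\Omega_{mix}$, and whose density takes each of the values $\pm1$ on a set of positive measure in every space-time ball contained in $\Omega_{mix}$.
\end{theorem}

\subsection*{The pseudo-interface}

For the flat interface, subsolutions whose mixing zone opens at any speed $c<2$ were found in \cite{Sz}, in agreement with Otto's relaxation \cite{Otto}. For curved interfaces the mixing zone is sought in the form
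\begin{equation}\label{e:omega}
\begin{split}
\Omega_{mix}&=\{(x,t):\ t>0,\ |x_2-z(x_1,t)|<c(x_1)t\},\\
\Omega^\pm&=\{(x,t):\ t>0,\ \pm(x_2-z(x_1,t))>c(x_1)t\},
\end{split}
\end{equation}
around a curve $z$ called the pseudo-interface. Castro, C\'ordoba and Faraco \cite{CCF} let the density vary linearly across $\Omega_{mix}$, and obtained $z$ by solving an averaged version of \eqref{e:muskat} with pseudodifferential methods; see also \cite{ACF}. F\"orster and Sz\'ekelyhidi \cite{FS} saw that this equation need only hold approximately as $t\to0$, so that $z$ can be taken of the form
\begin{equation}\label{e:z}
z(s,t)=z_0(s)+tz_1(s)+\tfrac12t^2z_2(s).
\end{equation}
Their density is piecewise constant, with a number of jumps that tends to infinity as $c\to2$. Noisette and Sz\'ekelyhidi \cite{NS} extended this construction to variable $c$. Their proof expands the normal velocities on all the jumps by means of the weighted Schauder estimates of \cite{FS} and six further lemmas on singular kernels. If $\inf c=0$, it also corrects \eqref{e:z} by solving a system of ordinary differential equations. Piecewise constant densities have since been used for partially unstable interfaces \cite{CFM} and for fluids of different viscosities \cite{LM}. For analytic interfaces, the level curves of a Lipschitz subsolution are constructed by a Cauchy--Kovalevskaya argument in \cite{CFG}.

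We combine the linear profile of \cite{CCF} with the ansatz \eqref{e:z} of \cite{FS}. The proof becomes short for two reasons.
\begin{enumerate}
\item Accuracy of order $t$ is required only of a \emph{primitive} of the mean normal velocity. By the structure of \eqref{e:muskat}, this primitive is an explicit integral of arctangents, and we expand it directly by Taylor's formula. The error decays at both ends of the line, so no constants of integration have to be adjusted.
\item The acceleration $z_2$ need only be approximately right. We can therefore mollify it, and no sharp regularity theory is needed.
\end{enumerate}
What remains of the theory of singular integrals is one elementary bound, Lemma~\ref{l:kernel}.

\subsection*{The main result}

For $0<\alpha<1$ let $C^{k,\alpha}_*(\R)$ be the space of $f\in C^k(\R)$ such that
$$
\sup_{s\in\R}\,(1+|s|^{1+\alpha})\Bigl(\max_{j\le k}|f^{(j)}(s)|+\sup_{0<|\xi|\le1}\frac{|f^{(k)}(s)-f^{(k)}(s-\xi)|}{|\xi|^\alpha}\Bigr)<\infty,
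$$
and write $C^\alpha_*=C^{0,\alpha}_*$. A prime denotes the derivative in $s$.

\begin{theorem}\label{t:main}
Let $z_0(s)=\beta s+\tilde z_0(s)$ with $\beta\in\R$, $\tilde z_0\in C^{3,\alpha}_*(\R)$ and $0<\alpha<1$. Let $c$ satisfy $\sup c<2$, $c'\in C^\alpha_*(\R)$ and
\begin{equation}\label{e:clower}
c(s)\ge c_{min}(1+|s|)^{-\kappa}
\end{equation}
for some $c_{min}>0$, where $0\le\kappa<\frac23$ if $\beta=0$, and $0\le\kappa<\frac12$ if $\beta\neq0$.

Then there are $T>0$ and $z_1,z_2\in C^2(\R)$, bounded together with their first two derivatives, such that for the pseudo-interface \eqref{e:z} there is an admissible subsolution on $[0,T]$ with mixing zone \eqref{e:omega}. In particular $z-\beta s\in C^2([0,T];C^{1,\alpha}(\R))$ and $z|_{t=0}=z_0$. Consequently \eqref{e:IPM}--\eqref{e:init} has infinitely many admissible weak solutions on $[0,T]$ with this mixing zone.
\end{theorem}

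The main theorem of \cite{NS} consists of the case $\kappa=0$, that is $\inf c>0$, and the case $\beta=0$, $\kappa=2\alpha/3$. The case $\beta\neq0$, $\kappa=\alpha/2$ is stated there without proof.

It matters that $\kappa$ is not tied to $\alpha$. If $c$ tends to zero at one end of the line, then $c'\in C^\alpha_*$ forces $c=O(|s|^{-\alpha})$ there, so \eqref{e:clower} requires $\kappa\ge\alpha$. With $\kappa=2\alpha/3$, vanishing speeds therefore occur only if $c'$ is given a smaller exponent than $\tilde z_0$, as is allowed in \cite[Proposition 2.1]{NS}. Theorem~\ref{t:main}, applied with the smaller exponent, covers this situation too. For instance, $c(s)=(1+s^2)^{-\kappa/2}$ is allowed for every $\kappa$ in the stated range.

In Section~\ref{s:sub} we write down the flux $m$ and reduce the problem to two inequalities. Section~\ref{s:u} contains the estimates on the velocity. In Section~\ref{s:z} we choose $z_2$ and prove Theorem~\ref{t:main}.

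\section{Subsolutions with a linear density profile}\label{s:sub}

Let $c$ be as in Theorem~\ref{t:main}, and let $z\in C^1(\R\times[0,T])$ with $z|_{t=0}=z_0$. Set
\begin{equation}\label{e:rho}
f_\lambda(s,t)=z(s,t)+\lambda c(s)t,\qquad
\rho(x,t)=\frac12\int_{-1}^1\sgn\bigl(x_2-f_\mu(x_1,t)\bigr)\,d\mu .
\end{equation}
Then $\rho=\pm1$ in $\Omega^\pm$. In $\Omega_{mix}$ we use the coordinates $x=(s,f_\lambda(s,t))$, $|\lambda|<1$, in which $\rho=\lambda$ and $dx=ct\,ds\,d\lambda$.

Suppose that $u$ is a bounded solution of \eqref{e:divcurl} which is continuous in $\Omega_{mix}$; it will be constructed in Section~\ref{s:u}. We define the normal velocity on the level curves, and the error made by $z$, as
$$
u_\nu(s,\lambda,t)=u\bigl(s,f_\lambda(s,t),t\bigr)\cdot(-f_\lambda',1),\qquad e=\partial_tz-u_\nu .
$$
The following criterion is a continuous counterpart of \cite[Proposition 2.1]{NS}.

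\begin{proposition}\label{p:sub}
Let $\eps=(2-\sup c)/32$. Assume that there is $E\in C(\R\times(0,T))$ with $\partial_sE=\frac12\int_{-1}^1e\,d\lambda$ such that
\begin{equation}\label{e:crit}
|e|\le\eps c,\qquad\bigl(c^{1/2}+|f_\lambda'|\bigr)|E|\le\eps tc^2
\end{equation}
for all $s\in\R$, $|\lambda|<1$ and $0<t<T$. Then there is a vector field $m$ such that $(\rho,u,m)$ is an admissible subsolution on $[0,T)$ with mixing zone \eqref{e:omega}.
\end{proposition}

\begin{proof}
Define the following functions of $(s,\lambda,t)$:
$$
A=\tfrac32(1-\lambda^2)E,\qquad D=\int_{-1}^\lambda(e-\partial_sA)(s,\mu,t)\,d\mu,\qquad B=D-\tfrac c2(1-\lambda^2).
$$
Then $\partial_sA+\partial_\lambda B=\lambda c+e$. Since $\int_{-1}^1\partial_sA\,d\lambda=2\partial_sE=\int_{-1}^1e\,d\lambda$, both $D$ and $B$ vanish at $\lambda=\pm1$. As $|e-\partial_sA|\le\frac52\eps c$, it follows that
\begin{equation}\label{e:D}
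|D|\le\tfrac52\eps c\,(1-|\lambda|)\le\tfrac52\eps c\,(1-\lambda^2).
\end{equation}
We set $m=\rho u+F$, where $F=0$ outside $\Omega_{mix}$ and
$$
F_1=\frac{A}{ct},\qquad F_2=B+f_\lambda'F_1\qquad\text{in }\Omega_{mix}.
$$
The triple $(\rho,u,m)$ is continuous in $\Omega_{mix}$.

We first check \eqref{e:hull}. In $\Omega_{mix}$ write $F=-(1-\rho^2)\gamma$. The strict form of \eqref{e:hull} is $|\gamma-(0,\frac12)|<\frac12$, that is, $\gamma_1^2<\gamma_2(1-\gamma_2)$. Here
$$
\gamma_1=-\frac{3E}{2ct},\qquad\gamma_2=\frac c2+f_\lambda'\gamma_1-\frac D{1-\lambda^2},
$$
so \eqref{e:crit} and \eqref{e:D} give $|\gamma_1|\le\frac32\eps c^{1/2}$ and $|\gamma_2-\frac c2|\le4\eps c$. By the choice of $\eps$ we have $\eps\le\frac1{16}$, $\gamma_2\ge\frac c4$ and $1-\gamma_2\ge8\eps$. Hence $\gamma_2(1-\gamma_2)\ge2\eps c>\gamma_1^2$. In particular $m$ is bounded.

It remains to check the conservation law. For $t>0$ the density is locally Lipschitz, so $\partial_t\rho+\dv(\rho u)=\partial_t\rho+u\cdot\nabla\rho$. This equals $-(\lambda c+e)/(ct)$ in $\Omega_{mix}$ and vanishes a.e.\ elsewhere. Given $\phi\in C_c^\infty(\R^2)$ and $t>0$, put $\hat\phi(s,\lambda)=\phi(s,f_\lambda(s,t))$. By the chain rule, and since $B=0$ at $\lambda=\pm1$,
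\begin{align*}
\int F\cdot\nabla\phi\,dx&=\iint(A\,\partial_s\hat\phi+B\,\partial_\lambda\hat\phi)\,ds\,d\lambda\\
&=-\iint(\lambda c+e)\hat\phi\,ds\,d\lambda=\int(\partial_t\rho+u\cdot\nabla\rho)\phi\,dx .
\end{align*}
Thus $\partial_t\rho+\dv m=0$ for $t>0$. The initial datum is attained because $\rho(\cdot,t)\to\rho_0$ in $L^1_{loc}$ as $t\to0$.
\end{proof}

\section{The velocity $u$}\label{s:u}

From now on $z_0$ and $c$ are as in Theorem~\ref{t:main}. We use the notation
$$
w(s)=\frac1{1+|s|},\qquad K(p)=\frac1{1+p^2},\qquad\Delta_\xi g(s)=\frac{g(s)-g(s-\xi)}{\xi}.
$$
In this section every estimate containing $\theta$ is asserted for all $\theta\in(0,1)$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $\theta$, but not on the variables $s,\xi,a,r,R,\lambda,\mu,t$.

We say that a function $h$ \emph{decays} if $|h|\lesssim w^\theta$. Let $\D$ be the class of $h$ such that both $h$ and $\sup_{0<|\xi|\le1}|\xi|^{1-\alpha}|\Delta_\xi h|$ decay. It contains $C^\alpha_*$, and every $h\in C^1$ for which $h$ and $h'$ decay. Thus $z_0'-\beta$, $z_0''$, $z_0'''$ and $c'$ belong to $\D$.

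If $g\in C^1$ is bounded and $g'$ decays, then
\begin{equation}\label{e:quot}
|\Delta_\xi g|\lesssim\min(w^\theta,|\xi|^{-1}).
\end{equation}
Indeed, the bound by $|\xi|^{-1}$ is obvious. It implies the bound by $w^\theta$ when $2|\xi|\ge1+|s|$, and for the remaining $\xi$ the mean value theorem applies.

The next lemma is proved by the usual splitting into near and far field; compare \cite[Theorem 3.1]{FS}.

\begin{lemma}\label{l:kernel}
Let $f(s)-\beta s$ be bounded, and let $f'-\beta\in\D$ and $h\in\D$. For $a\in\R$ put $k(s,\xi)=K(\Delta_\xi f(s)+a/\xi)$. Then for all $0<r<R$
$$
\Bigl|\int_{r<|\xi|<R}k\,\frac{d\xi}\xi\Bigr|\lesssim1,\qquad
\Bigl|\int_{|\xi|<R}k\,\Delta_\xi h\,d\xi\Bigr|\lesssim w^\theta .
$$
Both integrals converge as $R\to\infty$, locally uniformly in $(s,a)$. The constants and the rate of convergence depend on $f$ and $h$ only through the bounds in the hypotheses.
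\end{lemma}

If $a\neq0$, then $k/\xi$ is continuous at $\xi=0$, and one may take $r=0$.

\begin{proof}
For $\xi>0$ we have $|\Delta_\xi f-\Delta_{-\xi}f|\lesssim\min(\xi^\alpha,\xi^{-1})$, because $f'$ is H\"older continuous and $f-\beta s$ is bounded. For $p$ in a bounded set we have $|K(p+b)-K(p-b)|\lesssim\min(|b|,|b|^{-1})$. Since $K$ is Lipschitz and $\Delta_\xi f$ is bounded, it follows that
$$
|k(s,\xi)-k(s,-\xi)|\lesssim\min(\xi^\alpha,\xi^{-1})+\min(|a|/\xi,\,\xi/|a|),
$$
where the last term is absent if $a=0$. The integral of the right-hand side against $d\xi/\xi$ over $(0,\infty)$ is bounded independently of $a$. This proves the first estimate.

In the second integral, the region $|\xi|\le1$ contributes $O(w^\theta)$ by the definition of $\D$. For $|\xi|>1$ write $\Delta_\xi h=h(s)/\xi-h(s-\xi)/\xi$. The first part contributes $O(|h(s)|)$ by the first estimate. For the second part fix $0<\sigma<1-\theta$, and let $n\le N$ be the smaller and the larger of the numbers $|\xi|$ and $1+|s-\xi|$. Since $2N\ge1+|s|$,
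$$
\frac{|h(s-\xi)|}{|\xi|}\lesssim\frac1{N^{\theta+\sigma}\,n}\lesssim\frac{w^\theta}{n^{1+\sigma}}
\le w^\theta\Bigl(\frac1{|\xi|^{1+\sigma}}+\frac1{(1+|s-\xi|)^{1+\sigma}}\Bigr).
$$
The integral of this over $|\xi|>1$ is $O(w^\theta)$. The same majorants give the locally uniform convergence.
\end{proof}

We now recall the Biot--Savart law for a single interface \cite{CG,FS}. For $f$ and $k$ as in the lemma and $x=(s,f(s)+a)$ with $a\ne0$, set
\begin{equation}\label{e:uf}
u^f(x)=\frac1\pi\,PV\!\int_\R k(s,\xi)\,\bigl(1,f'(s-\xi)\bigr)\,\frac{d\xi}\xi .
\end{equation}
Since $f'(s-\xi)/\xi=f'(s)/\xi-\Delta_\xi f'$, Lemma~\ref{l:kernel} shows that the truncated integrals are uniformly bounded and that $u^f$ is continuous off the graph of $f$.

The field $u^f$ solves \eqref{e:divcurl} for the density $\sgn(x_2-f(x_1))$. To see this, note that the required vorticity is the measure $2f'(y)\,dy$ on the graph. With $d=|x-(y,f(y))|$, the part $|y|<R$ of this measure induces the divergence-free field
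$$
\frac1\pi\int_{-R}^R\frac{(f(y)-x_2,\ x_1-y)}{d^2}\,f'(y)\,dy,
$$
which has the required curl in $|x_1|<R$. Now $(f-x_2)f'/d^2=(x_1-y)/d^2+\partial_y\log d$. So this field differs from the truncation of \eqref{e:uf} only by the boundary term $\frac1\pi([\log d]_{y=-R}^{y=R},0)$ and by a shift of the interval of integration by $x_1$. Both differences tend to zero locally uniformly as $R\to\infty$, and the claim follows.

Next we define the initial velocity $z_1$ of the pseudo-interface as the right-hand side of \eqref{e:muskat} at $t=0$. With $Z=\Delta_\xi z_0(s)$, put
$$
\T h=-\frac1\pi\,PV\!\int_\R K(Z)\,\Delta_\xi h\,d\xi,\qquad z_1=\T z_0' .
$$

\begin{lemma}\label{l:z1}
We have $z_1\in C^2$ and $\T z_1\in C^1$. The functions $z_1$, $z_1'$, $z_1''$ and $(\T z_1)'$ decay.
\end{lemma}

\begin{proof}
Note that $\partial_sZ=\Delta_\xi z_0'$. For $j\le2$, the $j$-th derivative in $s$ of $K(Z)\Delta_\xi z_0'$ is $K(Z)\Delta_\xi z_0^{(j+1)}$ plus terms which are a derivative of $K$ times at least two factors of the form $\Delta_\xi z_0'$ or $\Delta_\xi z_0''$. Lemma~\ref{l:kernel} with $a=0$ applies to the first term. By \eqref{e:quot}, the other terms are $O(\min(w^\theta,|\xi|^{-1})^2)$, so their integrals are $O(w^\theta)$. All these integrals converge locally uniformly, at $\xi=0$ as well as at infinity, which justifies differentiation under the integral sign.

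This proves the claims on $z_1$, and shows that $z_1,z_1'\in\D$. The same argument then applies to
$\partial_s(K(Z)\Delta_\xi z_1)=K(Z)\Delta_\xi z_1'+K'(Z)\,\Delta_\xi z_0'\,\Delta_\xi z_1$.
\end{proof}

The opening of the mixing zone contributes one local term. Let $\langle\,\cdot\,\rangle$ denote the average over $(\lambda,\mu)\in(-1,1)^2$, and set
$$
H(p,\eta)=\Bigl\langle\arctan\Bigl(p+\frac{\lambda-\mu}\eta\Bigr)\Bigr\rangle-\arctan p,\qquad
\ell(p)=-\frac1\pi\int_\R H(p,\eta)\,d\eta .
$$
The functions $\arctan$ and $K$ are bounded and have bounded second derivatives, and $\langle\lambda-\mu\rangle=0$. Taylor's formula therefore gives
\begin{equation}\label{e:H}
|H|+|\partial_pH|\lesssim\min(1,\eta^{-2})
\end{equation}
uniformly in $p$. Hence $\ell\in C^1$, and $\ell$ and its derivative are bounded. We define
\begin{equation}\label{e:q}
q=\T z_1+c\,\ell(z_0').
\end{equation}
This function depends only on $z_0$ and $c$. By Lemma~\ref{l:z1}, $q\in C^1$ and $q'$ decays.

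\begin{proposition}\label{p:exp}
Let $z_2\in C^2(\R)$ be any function such that $z_2,z_2',z_2''$ decay. For $0<t\le1$ define $z$ by \eqref{e:z}, $f_\mu$ and $\rho$ by \eqref{e:rho}, and
$$
u(x,t)=\frac12\int_{-1}^1u^{f_\mu(\cdot,t)}(x)\,d\mu .
$$
Then $u$ is a bounded solution of \eqref{e:divcurl}, continuous in $\Omega_{mix}$, and
\begin{equation}\label{e:exp1}
|u_\nu-z_1|\lesssim(tw)^\theta .
\end{equation}
Moreover, there is $Q\in C(\R\times(0,1])$ with $\partial_sQ=\frac12\int_{-1}^1u_\nu\,d\lambda-z_1$ and
\begin{equation}\label{e:exp2}
|Q-tq|\lesssim t\,(tw)^\theta .
\end{equation}
The constants may depend on $z_2$.
\end{proposition}

\begin{proof}
Write $f_\mu=z_0+tg_\mu$ with $g_\mu=z_1+\frac t2z_2+\mu c$. Uniformly in $\mu$ and $t$, the function $g_\mu$ is bounded and $g_\mu'\in\D$. So Lemma~\ref{l:kernel} applies uniformly to the curves $f_\mu$, and $u$ is a bounded solution of \eqref{e:divcurl} by superposition. A point of $\Omega_{mix}$ lies on just one of these curves. For every other $\mu$ the integrand defining $u$ is continuous in $(x,t)$ at that point, so $u$ is continuous there by dominated convergence.

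The remainders below are controlled by the single function
$$
\Err=\min(w^\theta,|\xi|^{-1})\,\min(1,t/|\xi|).
$$
It satisfies
$$
\int_\R\Err\,d\xi\le w^{\theta^2}\int_\R|\xi|^{\theta-1}\min(1,t/|\xi|)\,d\xi\lesssim t^\theta w^{\theta^2}\le(tw)^{\theta^2}.
$$
Since $\theta\in(0,1)$ is arbitrary, a term which is $O(\Err)$ has integral $O((tw)^\theta)$.

For $\lambda\ne\mu$ put $a=(\lambda-\mu)c(s)t\neq0$ and
$$
Y=\frac{f_\lambda(s,t)-f_\mu(s-\xi,t)}\xi=\Delta_\xi f_\mu+\frac a\xi=Z+\frac a\xi+t\Delta_\xi g_\mu .
$$
Thus $K(Y)$ is the kernel $k$ of Lemma~\ref{l:kernel} for $f=f_\mu$. Since $|a|\le4t$ and $g_\mu$ is bounded,
\begin{equation}\label{e:KK}
\bigl|K\bigl(Z+\tfrac a\xi+\tau t\Delta_\xi g_\mu\bigr)-K(Z)\bigr|\lesssim\min(1,t/|\xi|)\qquad\text{for }0\le\tau\le1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: the normal velocity.} Let
$$
J_R=-\frac1\pi\int_{-R}^R\partial_s(\arctan Y-\arctan Z)\,d\xi .
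$$
By \eqref{e:uf} and the definition of $z_1$,
\begin{equation}\label{e:J}
u_\nu-z_1=\frac12\int_{-1}^1\lim_{R\to\infty}J_R\,d\mu .
\end{equation}
The integrand of $J_R$ equals
$$
\bigl(K(Y)-K(Z)\bigr)\Delta_\xi z_0'+tK(Y)\Delta_\xi g_\mu'+t(\lambda-\mu)c'(s)\frac{K(Y)}\xi .
$$
The first term is $O(\Err)$ by \eqref{e:quot} and \eqref{e:KK}. The integrals of the other two are $O(tw^\theta)$ by Lemma~\ref{l:kernel}. Hence $|J_R|\lesssim(tw)^\theta$, which proves \eqref{e:exp1}.

\smallskip\noindent
\emph{Step 2: the primitive.} Let
$$
Q_R(s,t)=-\frac1\pi\int_{-R}^R\langle\arctan Y-\arctan Z\rangle\,d\xi,
$$
which is a continuous function of $(s,t)$. By the mean value theorem, \eqref{e:KK} and \eqref{e:quot},
$$
\arctan Y=\arctan\bigl(Z+\tfrac a\xi\bigr)+tK(Z)\Delta_\xi g_\mu+O(t\Err).
$$
On averaging, the term $\mu c$ in $g_\mu$ drops out and we obtain
\begin{equation}\label{e:avg}
\langle\arctan Y-\arctan Z\rangle=H\bigl(Z,\tfrac\xi{ct}\bigr)+tK(Z)\Delta_\xi\bigl(z_1+\tfrac t2z_2\bigr)+O(t\Err).
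\end{equation}
Since $Z=\int_0^1z_0'(s-\tau\xi)\,d\tau$, estimate \eqref{e:quot} for $g=z_0'$ gives $|Z-z_0'(s)|\lesssim|\xi|\min(w^\theta,|\xi|^{-1})$. Together with \eqref{e:H} and $c<2$, this yields
$$
\bigl|H\bigl(Z,\tfrac\xi{ct}\bigr)-H\bigl(z_0'(s),\tfrac\xi{ct}\bigr)\bigr|\lesssim|\xi|\min(w^\theta,|\xi|^{-1})\min(1,t^2/\xi^2)\le t\Err .
$$
So we may replace $Z$ by $z_0'(s)$ in the first term on the right of \eqref{e:avg}. Now integrate in $\xi$, substituting $\xi=ct\eta$ in that term and using Lemma~\ref{l:kernel} for the second. We find that $Q_R$ converges locally uniformly as $R\to\infty$, and that the limit satisfies
$$
Q=tc\,\ell(z_0')+t\,\T z_1+\tfrac12t^2\,\T z_2+O\bigl(t(tw)^\theta\bigr).
$$
As $\T z_2$ decays, this is \eqref{e:exp2}.

Finally, for fixed $t$ and $\lambda\ne\mu$ the integrand of $J_R$ is bounded on bounded sets of $(s,\xi)$. Hence, by Fubini's theorem,
$$
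Q_R(s_2,t)-Q_R(s_1,t)=\int_{s_1}^{s_2}\langle J_R\rangle\,ds .
$$
By Step 1, $J_R$ is uniformly bounded. Letting $R\to\infty$ and using \eqref{e:J}, we obtain the formula for $\partial_sQ$.
\end{proof}

\section{Choice of the curve $z$}\label{s:z}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\theta\in(0,1)$ with $\theta\ge\frac32\kappa$ if $\beta=0$, and with $\theta\ge2\kappa$ if $\beta\ne0$. By \eqref{e:clower} we have $w^\theta\lesssim c^{3/2}$ and $|\beta|w^\theta\lesssim c^2$. Since $|z_0'-\beta|\lesssim w^\theta$ and $c<2$, there is a constant $M$, depending only on $z_0$, $c$ and $\theta$, such that
\begin{equation}\label{e:M}
w^\theta\le Mc,\qquad\bigl(c^{1/2}+|z_0'|+w^\theta\bigr)w^\theta\le Mc^2 .
\end{equation}
Let $\eps$ be as in Proposition~\ref{p:sub}.

Let $q$ be the function \eqref{e:q} and put $P=q*\chi_\delta$, where $\chi_\delta$ is a standard mollifier supported in $[-\delta,\delta]$, $\delta\le1$. Since $q'$ decays, $|P-q|\le C\delta w^\theta$ with $C$ independent of $\delta$. Fix $\delta$ so small that
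$$
|P-q|\le\frac\eps{2M}\,w^\theta,
$$
and set $z_2=P'=q'*\chi_\delta$. This function is smooth, and it decays together with all its derivatives.

Let $z$, $u$ and $Q$ be as in Proposition~\ref{p:exp}, and define $E=tP-Q$. Then
$$
e=z_1+tz_2-u_\nu,\qquad\partial_sE=tz_2+z_1-\frac12\int_{-1}^1u_\nu\,d\lambda=\frac12\int_{-1}^1e\,d\lambda .
$$
By \eqref{e:exp1}, \eqref{e:exp2} and the decay of $z_1'$, $z_2$, $z_2'$ and $c'$, there is a constant $C_1$ such that for $0<t\le1$
$$
|e|\le C_1t^\theta w^\theta,\qquad
|E|\le\Bigl(\frac\eps{2M}+C_1t^\theta\Bigr)tw^\theta,\qquad
|f_\lambda'|\le|z_0'|+C_1tw^\theta .
$$
Choose $T'\le1$ such that $C_1(T')^\theta\le\min(1,\frac\eps{2M})$. Then \eqref{e:M} shows that \eqref{e:crit} holds for $0<t<T'$. Proposition~\ref{p:sub} provides an admissible subsolution on $[0,T')$, and we take any $T\in(0,T')$.

The regularity of $z_1$ was shown in Lemma~\ref{l:z1}, and the last assertion of the theorem follows from Theorem~\ref{t:h}.
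\end{proof}

\begin{remark}
The value of $\ell$ is not needed above, but it is easy to compute. One has
$$
PV\!\int_\R\bigl(K(p+b/\eta)-K(p)\bigr)\,d\eta=-\pi|b|\,\frac{1-p^2}{(1+p^2)^2},
$$
together with $\langle|\lambda-\mu|\rangle=\frac23$ and $\ell(0)=0$. Hence $\ell(p)=\frac23\,p/(1+p^2)$, and $z_2$ is a mollification of
$$
q'=(\T z_1)'+\frac23\,c\,\frac{1-(z_0')^2}{(1+(z_0')^2)^2}\,z_0''+\frac23\,c'\,\frac{z_0'}{1+(z_0')^2}.
$$
The first two terms form the acceleration used in \cite{NS}, in the limit of infinitely many jumps. The third vanishes for constant $c$ and does not appear in the arXiv version of \cite{NS}. In general it is only of class $C^\alpha$, so the mollification also serves to keep $z$ in $C^{1,\alpha}$.
\end{remark}

\end{document}
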